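# The Noether–Castelnuovo algorithm beyond homaloidal nets, and the spectrum of dynamical lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Furter proved that greedy reduction of a homaloidal net by Jonquières maps is optimal. We extend this to all linear systems without fixed component, and numerically to real classes with infinitely many base points. On the eigenclass of a loxodromic Cremona map the algorithm is eventually periodic, and the period gives the dynamical length. We deduce that the dynamical lengths form a well-ordered, non-discrete set of rational numbers whose least positive element is 1/3.

## 1. Introduction

We work over an algebraically closed field **k** of any characteristic. A map in Bir(ℙ²) is *Jonquières* if it sends a pencil of lines to a pencil of lines. The *length* lgth(f) is the least number of Jonquières factors of f, and is 0 for linear maps. The *dynamical length* is the conjugacy invariant
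$$\tau(f)=\lim_n \operatorname{lgth}(f^n)/n=\inf_n \operatorname{lgth}(f^n)/n .$$
The sequence deg fⁿ is bounded or grows linearly, quadratically or exponentially. Accordingly f is *algebraic*, a *Jonquières twist*, a *Halphen twist* or *loxodromic* [Gi, DF]. Put $\lambda(f)=\lim(\deg f^n)^{1/n}$.

### Previously known results

The main theorem of Blanc and Furter [BF, Theorem 1] concerns a homaloidal net. Apply to it n successive Jonquières maps, each minimising the degree. The result has the least degree and the least comultiplicity (degree minus largest multiplicity) among all images under maps of length at most n. Equality of degrees forces equality of multiplicities.

For other linear systems, the models of minimal degree are studied in [CC]. I know of no optimality statement for the steps leading to them.

Blanc and Furter also ask what the set $\mathcal S=\tau(\operatorname{Bir}(\mathbb P^2))$ looks like. They prove that it contains $\frac12\mathbb N\cup\frac13\mathbb N$, and they have no other value. They show that τ vanishes on algebraic elements and Jonquières twists. They prove τ > 0 for Halphen twists and for loxodromic maps conjugate to automorphisms of projective surfaces, but only in examples for other loxodromic maps. Lonjou [Lo] used their work to show that the Wright graph is not hyperbolic. To my knowledge, nothing further about $\mathcal S$ has appeared.

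### New results

The *type* [x] of a linear system or class x is the list $(d;m_1\ge m_2\ge\cdots)$ of its degree and nonzero multiplicities, padded with zeros if finite. Put
$$\psi_0=d,\quad \psi_1=d-m_1,\quad \psi_2=2d-m_1-m_2,\quad \psi_j=3d-m_1-\dots-m_j\ \ (j\ge3).$$
Write $[x]\preceq[y]$ if $\psi_j(x)\le\psi_j(y)$ for all j.

Let $c=d-m_1$, let s be the number of $j\ge1$ with $m_{2j}+m_{2j+1}>c$, and let $\varepsilon=\sum_{j\le s}(m_{2j}+m_{2j+1}-c)$. As in [BF], define T[x] to be the reordering of
$$(d-\varepsilon;\ m_1-\varepsilon,\ c-m_2,\dots,c-m_{2s+1},\ m_{2s+2},\dots).$$

**Theorem A.** *Let Λ₀ be any positive-dimensional linear system on ℙ² without fixed component. Let Λᵢ₊₁ have least degree among the images of Λᵢ under Jonquières maps. Let g be a Cremona map of length at most n.*

1. *The degree and comultiplicity of Λₙ are at most those of g(Λ₀).*
2. *If Λ₀ is homaloidal, or if deg Λₙ₊₁ < deg Λₙ, then $[\Lambda_n]=T^n[\Lambda_0]$.*
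3. *For every admissible class x (§2), we have $T^n[x]\preceq[gx]$, with equality if the degrees agree. This applies to the class of Λ₀ and to eigenclasses of loxodromic maps.*

Theorem 1 of [BF] is the homaloidal case, with only the inequalities for ψ₀ and ψ₁.

**Theorem B.** *Let f be loxodromic, with eigenclass ξ satisfying fξ = λξ, where λ = λ(f). There are integers P, Q ≥ 1 such that*
$$T^{n+P}[\xi]=\lambda^{-Q}\,T^n[\xi]\ \text{ for all large } n,\qquad\text{and}\qquad \tau(f)=P/Q .$$
*If deg f ≤ d₀, then $0\le \operatorname{lgth}(f^n)-n\tau(f)\le C(d_0)$ for all n ≥ 1, where C(d₀) depends only on d₀.*

**Theorem C.**

1. *Every dynamical length is rational.*
2. *Every Halphen twist and every loxodromic map has τ ≥ 1/3. Hence 1/3 is the least positive element of $\mathcal S$.*
3. *For every k ≥ 1, some quadratic map has τ = k/(k+1). Hence every denominator occurs, and every positive integer is an accumulation point of $\mathcal S$.*
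4. *The set $\mathcal S$ is well ordered. It is closed if **k** is uncountable.*

We do not obtain a complete list of the elements of $\mathcal S$.

## 2. Setting

Let $\mathcal B$ be the set of proper and infinitely near points of ℙ². Let V be the space of real classes $x=dh-\sum_{p\in\mathcal B}m_pe_p$ with $\sum|m_p|<\infty$. It carries the intersection form $x^2=d^2-\sum m_p^2$ and the linear form $\omega(x)=3d-\sum m_p$.

For $\alpha^2=-2$, put $s_\alpha x=x+(x\cdot\alpha)\alpha$. Let W be the group generated by the permutations of $\mathcal B$ and the reflection in $h-e_p-e_q-e_r$, for distinct points p, q, r. It preserves both forms and the lattice of integral classes. The elements of the W-orbits of $h$, $h-e_p$, $e_p$ and $e_p-e_q$ are called *planes*, *pencils*, *exceptional classes* and *roots* respectively.

We use the following facts from [BF, §2].

* Bir(ℙ²) ⊂ W, and g sends the class of a linear system Λ without fixed component to that of g(Λ).
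* The stabiliser of h is the permutation group. Planes have positive degree and non-negative multiplicities.
* Each Cremona map f induces a bijection $\bar f:\mathcal B\setminus\operatorname{Base}(f)\to\mathcal B\setminus\operatorname{Base}(f^{-1})$ with $fe_p=e_{\bar f(p)}$.
* Let $F=h-e_q$. The planes ℓ with ℓ·F = 1 are
$$\iota_{q,\Delta}h=h+\sum_{p\in\Delta}\left(\tfrac12F-e_p\right),\qquad q\notin\Delta,\quad |\Delta|\text{ finite and even}.\tag{1}$$
Here $\iota_{q,\Delta}\in W$ is an involution. It fixes F, exchanges $e_p$ and $F-e_p$ for $p\in\Delta$, and fixes $e_p$ for $p\notin\Delta\cup\{q\}$.
* A Cremona map g is Jonquières if and only if $g^{-1}h$ has the form (1).

The group W preserves the cone $\mathcal C=\{x: x^2\ge0,\ \deg x>0\}$. Let $x,y\in\mathcal C$. By Cauchy–Schwarz, x·y > 0 unless x and y are proportional and isotropic. The form is negative semidefinite on $x^\perp$. Distinct planes have product greater than 1, and
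$$x\cdot y\le2(x\cdot\ell)(y\cdot\ell)\quad\text{for every plane }\ell.\tag{2}$$

Call x ∈ V *admissible* if x·E ≥ 0 for all exceptional classes E. Then $m_p\ge0$ and $m_p+m_q\le d$ for p ≠ q. Planes are admissible. So are classes of linear systems without fixed component: they are nef, and exceptional classes are effective by Riemann–Roch.

**The graph.** Let Γ be the connected bipartite graph of planes and pencils, with an edge of length 1/2 between ℓ and F when ℓ·F = 1. The neighbours of h are the pencils $h-e_q$. Thus ℓ − F is exceptional for each edge. Also, two distinct pencils with a common neighbour have product 1 and differ by a root.

Put $|w|=\operatorname{dist}(h,wh)$. By (1), |w| ≤ n if and only if w is a permutation times a product of n involutions $\iota_{q,\Delta}$. In particular |g| ≤ lgth(g) for Cremona maps.

A *greedy path* for an admissible class x is a path $\ell_0,F_0,\ell_1,F_1,\dots$ in which each vertex minimises the product with x among the neighbours of the preceding vertex. The type of x *seen from* the plane $w^{-1}h$ is [wx].

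Let $F=h-e_q$ and c = F·x. The plane (1) has product $d-\sum_\Delta(m_p-c/2)$ with x. Therefore
$$h\text{ is a minimising neighbour of }F\iff m_p+m_{p'}\le c\ \text{ for all distinct }p,p'\ne q.\tag{3}$$
If q has maximal multiplicity, the minimum over the neighbours of F is d − ε. It is attained when Δ carries $m_2,\dots,m_{2s+1}$, and then $[\iota_{q,\Delta}x]=T[x]$. We call this a *standard step*. Since $m_i\le c$ for i ≥ 2, the number s is finite, and a nontrivial standard step uses only points of positive multiplicity. If ε = 0, then T[x] = [x].

**Finite rank.** Fix $S=\{p_1,\dots,p_r\}\subset\mathcal B$ with r ≥ 9, and write $e_i=e_{p_i}$. Let $V_S$ be the span of $h,e_1,\dots,e_r$. The reflections $s_i$ in
$$\alpha_0=h-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad(1\le i<r)$$
generate the Coxeter group $W_S$ of type $E_r$. We use standard facts on Coxeter groups freely [Hu].

The subgroups $A=\langle s_i:i\ne0\rangle$ and $D=\langle s_i:i\ne1\rangle$ are finite. The first is the symmetric group of S. The second contains every $\iota_{p_1,\Delta}$ with Δ ⊂ S. The classes
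$$\varpi_0=h,\quad\varpi_1=h-e_1,\quad\varpi_2=2h-e_1-e_2,\quad\varpi_j=3h-e_1-\dots-e_j\ \ (3\le j<r)$$
satisfy $\varpi_j\cdot\alpha_i=\delta_{ij}$.

Every element of W is an element of some $W_S$ times a permutation. Hence every root is a root of $W_S$ for S large enough.

## 3. Numerical optimality

The next proposition contains Theorem A(3). Its proof uses the classical lifting property of the Bruhat order [BB, §2.2].

**Proposition 1.** *If x is admissible and w ∈ W satisfies |w| ≤ n, then $T^n[x]\preceq[wx]$. If the degrees agree, the types agree.*

*Proof.* For a given S, consider the order on V generated by the relations $s_\alpha z<z$, where α is a positive root of $W_S$ with z·α < 0. If y ≤ z, then z − y is a non-negative combination of simple roots.

Let $\pi_iz$ be the smaller of z and $s_iz$. We claim that $\pi_i$ preserves the order. Consider a generating relation $y=s_\alpha z<z$. If $\alpha=\alpha_i$, then $\pi_iy=\pi_iz$. Otherwise $s_i\alpha$ is positive, so $s_iy=s_{s_i\alpha}(s_iz)<s_iz$. Then $\pi_iy$ lies below both z and $s_iz$, which proves the claim.

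For G = A or D, let $\pi_Gz$ be the unique element of Gz having non-negative product with the simple roots of G. It is obtained by applying the corresponding $\pi_i$ cyclically until nothing changes, so $\pi_G$ preserves the order. Thus y ≤ z implies $\pi_Gy\le\pi_G z\le gz$ for every g ∈ G. By induction,
$$y:=(\pi_A\pi_D)^n\pi_Ax\ \le\ z:=\pi_A(wx)\qquad\text{for all }w\in(AD)^nA.\tag{4}$$

Now let |w| ≤ n. After multiplying w on the left by a permutation, we have $w\in(AD)^nA$ for all large S. Let $x=x_0,x_1,\dots,x_n$ be obtained by standard steps, and let S contain all the points used. By (3), $\pi_A\pi_D\pi_Ax_i=\pi_Ax_{i+1}$. Hence $[y]=T^n[x]$.

Given j, enlarge S so that r > j and S carries the j largest multiplicities of both $x_n$ and wx. Then (4) gives
$$\psi_j(y)=\varpi_j\cdot y\le\varpi_j\cdot z=\psi_j(z).$$
Finally, positive roots have non-negative degree. If deg y = deg z, all roots in a chain from z down to y have degree 0. Their reflections are transpositions, so [y] = [z]. ∎

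**Corollary 2.**

1. *Along a greedy path, the types of x seen from $\ell_0,\ell_1,\dots$ form a T-orbit. The plane $\ell_n$ minimises the product with x among planes at distance at most n from $\ell_0$.*
2. *If the numbers $\ell_n\cdot x$ are positive and tend to 0, they decrease strictly and $\operatorname{dist}(\ell_m,\ell_n)=|m-n|$.*
3. *Any two planes satisfy $\operatorname{dist}(\ell,\ell')\le\ell\cdot\ell'$.*
4. *For $w\in W_S$, we have |w| ≤ n if and only if $w\in(AD)^nA$. Some geodesic from h to wh has all its vertices in $V_S$.*

*Proof.* The first assertion of (1) is the equality case of Proposition 1 for n = 1. The second follows from its degree inequality.

If the degree fails to drop at one step, the type is constant from then on. With (1), this gives (2).

If x is a plane at distance n from $\ell_0$, then (1) gives $\ell_n=x$, and the degree drops at each earlier step. This gives (3). For (4), apply standard steps to $x=w^{\pm1}h$; they involve only points of S. ∎

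## 4. Linear systems

We now realise the numerical steps by birational maps. We use the classical reduction by elementary transformations (Iitaka's ♯-models; see [CC]).

**Lemma 3.** *Let x be the class of a positive-dimensional linear system without fixed component. At least one of the following holds.*

* (i) *Some Jonquières map φ satisfies [φx] = T[x].*
* (ii) *Every Cremona map g minimising deg gx is Jonquières and also minimises the comultiplicity of gx.*

*Proof.* Choose a proper point q of maximal multiplicity. Put $F=h-e_q$ and 2μ = F·x. If μ = 0, then (i) holds with φ = id. Assume μ > 0.

Let $Y=\mathbb F_n$ be obtained from the blow-up of q by elementary transformations. Indexing now by the proper and infinitely near points of Y, write
$$x=-\mu K_Y+bF-\sum m_pe_p .$$
An elementary transformation at p replaces $e_p$ by $F-e_p$, and so $m_p$ by $2\mu-m_p$. It keeps the other exceptional classes and changes n by ±1. The maximal multiplicity is always attained at a proper point. So after finitely many transformations at points of multiplicity greater than μ, we may assume that all $m_p\le\mu$.

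Intersecting with a minimal section Σ gives
$$\mu(2-n)+b\ \ge\ \sum_{p\in\Sigma}m_p\ \ge\ 0.\tag{5}$$
Since $\omega(z)=-K_Y\cdot z-\sum z\cdot e_p$, every integral class z satisfies
$$x\cdot z=\mu\,\omega(z)+b\,(F\cdot z)+\sum_p(\mu-m_p)(z\cdot e_p).\tag{6}$$

*Case b ≤ 0.* By (5), n ≤ 2, and if n = 2 there is no base point on Σ. If n is 0 or 2, make one more elementary transformation at a point of maximal multiplicity, chosen off Σ when n = 2. We are now on $\mathbb F_1$, and any two multiplicities have sum at most 2μ. Contracting the negative section gives a Jonquières map φ. By (3), the path $h,F,\varphi^{-1}h$ is greedy, so (i) holds.

*Case b > 0.* Apply (6) to the image of a pencil of lines under any Cremona map, for which ω = 2. It shows that every gx has comultiplicity at least 2μ.

Next let $\ell'=g^{-1}h$ satisfy $2\mu':=\ell'\cdot F\ge2$. We claim that one can pass from Y to $\mathbb F_1$ by elementary transformations at distinct points, all among the proper or infinitely near base points of ℓ′ on Y.

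If n = 0, use any proper base point. One exists because there is no birational morphism $\mathbb F_0\to\mathbb P^2$. If n ≥ 1, run the above reduction for ℓ′, starting from Y. Newly created points have multiplicity less than μ′ and are never used. On the final surface, (6) with x = z = ℓ′ gives $1\ge3\mu'+2\mu'b'$, so b′ < 0. By (5) the final index is at most 1. So the process meets $\mathbb F_1$, which proves the claim.

Contract the negative section of this $\mathbb F_1$, and let ℓ be the class of a line on the resulting ℙ². Then ℓ·F = 1. Moreover $\ell\cdot e_p$ is 1 at the points used and 0 at the others, so $\ell\cdot e_p\le\ell'\cdot e_p$ for all p. By (6), x·ℓ < x·ℓ′.

Thus any g minimising the degree has $g^{-1}h\cdot F=1$. It is Jonquières, and gx has comultiplicity at most F·x = 2μ. This is (ii). ∎

**Proof of Theorem A(1) and (2).** Suppose that (i) holds for $\Lambda_0,\dots,\Lambda_{n-1}$. Proposition 1 gives $[\Lambda_{j+1}]=T[\Lambda_j]$ for j < n, and then all the assertions.

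Otherwise (ii) holds for some $\Lambda_j$ with j < n. Then $\Lambda_{j+1}$, and hence $\Lambda_n$, has least degree in the whole Cremona orbit. By (ii) it also has least comultiplicity, which proves (1). In this case deg Λₙ₊₁ = deg Λₙ, so (2) concerns only homaloidal Λ₀. Then Λₙ is the net of lines, and $T^n[\Lambda_0]$ has degree 1 by Proposition 1. So the two types agree. ∎

Applying the theorem and Proposition 1 to the net of f shows that **lgth(f) = |f|**. We therefore extend τ to W by $\tau(w)=\lim|w^n|/n$. It is the stable translation length on Γ and can be computed from any vertex.

## 5. The algorithm on an eigenclass

**Lemma 4.** *Consider a greedy path for x, and a root α with α·x < 0 and α·ℓ₀ ≤ 0. Then α·z ≤ 0 for every vertex z of the path.*

*Proof.* Otherwise there are consecutive vertices z, z′ with α·z ≤ 0 < α·z′. Every edge is W-equivalent to $\{\varpi_0,\varpi_1\}$, on which no root takes strictly opposite signs. So α·z = 0. Then $s_\alpha z'$ is a neighbour of z whose product with x is smaller than that of z′, a contradiction. ∎

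The next lemma is a quantitative form of Noether's inequality. Its two cases correspond to the two kinds of maps, Jonquières and nine-point, that appear in Lonjou's description of the Voronoi tessellation at infinity (see [Lo]).

**Lemma 5.** *There is an absolute constant K with the following property. Let ξ be admissible with ξ² = 0, deg ξ = 1 and ω(ξ) ≥ 0. Let ℓ be a plane on a greedy path for ξ starting at h. Then some integral isotropic class $\zeta\in\mathcal C$ satisfies*
$$(\zeta\cdot h)(\zeta\cdot\xi)\le\frac K{(\ell\cdot h)(\ell\cdot\xi)} .$$

*Proof.* Write ℓ = wh, $E_p=we_p$ and N = ℓ·h. Put
$$a=\frac hN=\ell-\sum x_pE_p,\qquad b=\frac{\xi}{\ell\cdot\xi}=\ell-\sum y_pE_p,\qquad \epsilon=a\cdot b=\frac1{(\ell\cdot h)(\ell\cdot\xi)}.$$
We need $(\zeta\cdot a)(\zeta\cdot b)=O(\epsilon^2)$. The families x and y are non-negative, with sums at most 3. Their Euclidean norms satisfy
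$$\|y\|^2=1,\qquad\|x\|^2=1-N^{-2},\qquad 2\epsilon=\|x-y\|^2+N^{-2}.$$
Lemma 4, applied to $\ell-E_i-E_j-E_k$ for distinct i, j, k, gives
$$y_i+y_j+y_k>1\ \Longrightarrow\ x_i+x_j+x_k<1.\tag{7}$$
List the nonzero entries of y as $y_1\ge y_2\ge\cdots$, padding with zeros if needed. Put $c=1-y_1$ and $c'=1-x_1$. Then c′ ≥ 1/N.

*Case c ≤ 1/24.* For p ≠ 1 we have $x_p\le c'$ and $y_p\le c$. Moreover
$$\sum_{p\ne1}x_p(c'-x_p)\le c'(2+c')-(2c'-c'^2-N^{-2})\le3c'^2 .$$
So the $x_p$ with p ≠ 1 and $x_p\le c'/2$ have sum at most 6c′. Likewise the $y_p$ with p ≠ 1 and $y_p\le c/2$ have sum at most 4c. By (7), at most one p ≠ 1 has both $x_p>c'/2$ and $y_p>c/2$. Hence $\sum_{p\ne1}x_py_p\le11cc'$, and
$$\epsilon\ge c+c'-12cc'\ge c+c'/2 .$$
The class $\zeta=\ell-E_1$ satisfies $(\zeta\cdot a)(\zeta\cdot b)=cc'\le2\epsilon^2$.

*Case c > 1/24.* We may assume that ϵ is below a suitable absolute constant, since otherwise $\zeta=\ell-E_1$ works. Put $\nu=y_1+y_2+y_3-1$. By (7), $\nu\le\sqrt3\|x-y\|\le\sqrt{6\epsilon}$. The inequality $\sum y_i(y_3-y_i)\le3y_3-1$ can be rewritten as
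$$(y_1-y_3)(1-y_1)+(y_2-y_3)(1-y_2)+\sum_{i>3}y_i(y_3-y_i)\le\nu .$$
All terms on the left are non-negative. So $y_1-y_3\le24\nu$, and each of $y_1,y_2,y_3$ equals 1/3 + O(ν). In particular $y_3\ge1/4$, whence $\sum_{i>3}\min(y_i,y_3-y_i)\le8\nu$.

Set $z_i=1/3$ for the at most 24 indices with $y_i>y_3/2$, and $z_i=0$ otherwise. Then $\|y-z\|=O(\sqrt\epsilon)$. Since ‖y‖ = 1, exactly nine $z_i$ are nonzero. For $\zeta=3\ell-E_1-\dots-E_9$ we obtain
$$\zeta\cdot b=\tfrac32\|y-z\|^2=O(\epsilon),\qquad\zeta\cdot a=\tfrac32\left(\|x-z\|^2+N^{-2}\right)=O(\epsilon).\qquad∎$$

Now let f be loxodromic and λ = λ(f). It acts on the hyperbolic space of square-summable classes with translation length log λ [Ca, BC]. Thus the limits
$$\xi=\lim f^nh/\deg f^n,\qquad\xi'=\lim f^{-n}h/\deg f^n$$
exist and are distinct isotropic classes, with fξ = λξ and fξ′ = λ⁻¹ξ′. By Fatou's lemma they lie in V and have ω ≥ 0. They are admissible, being limits of admissible classes.

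Put κ = ξ·ξ′, u(x) = x·ξ′/κ and v(x) = x·ξ. Then u(fx) = λu(x) and v(fx) = v(x)/λ. For $x\in\mathcal C$, the component $x^\perp$ orthogonal to ξ and ξ′ satisfies $0\le-(x^\perp)^2\le2u(x)v(x)$. Cauchy–Schwarz then gives, for $x,y\in\mathcal C$,
$$\Big(\sqrt{u(x)v(y)}-\sqrt{u(y)v(x)}\Big)^2\le x\cdot y\le\Big(\sqrt{u(x)v(y)}+\sqrt{u(y)v(x)}\Big)^2.\tag{8}$$

The only isotropic rays fixed by f are those of ξ and ξ′. They contain no integral class, since f is a lattice automorphism and λ ≠ 1. So every integral isotropic $\zeta\in\mathcal C$ has ζ·fζ ≥ 1, and (8) yields
$$u(\zeta)v(\zeta)\ge1/(4\lambda).\tag{9}$$

**Proof of Theorem B.** Let deg f ≤ d₀. The constants implied by ≪ and O(·) depend only on d₀. We have λ ≤ d₀. By the gap theorem of Blanc and Cantat [BC, §2], λ is at least Lehmer's number 1.176….

*Step 1: the greedy path follows the orbit of h.* By (8),
$$d_0\ge h\cdot fh\ge\kappa^{-1}(\lambda^{1/2}-\lambda^{-1/2})^2 .$$
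So κ⁻¹ ≪ 1, and (2) gives u(x) ≪ deg x on $\mathcal C$.

Take a greedy path for ξ starting at h. Lemma 5 and (9) give $(\ell_n\cdot h)(\ell_n\cdot\xi)\ll1$, hence
$$u(\ell_n)v(\ell_n)\ll1.\tag{10}$$
The classes $\ell_{n+1}-F_n$ and $\ell_n-F_n$ are exceptional. Admissibility, (9) and (10) therefore give
$$v(\ell_{n+1})\ge v(F_n)\gg1/u(F_n)\ge1/u(\ell_n)\gg v(\ell_n).\tag{11}$$
By Corollary 2(1), $v(\ell_n)\le v(f^kh)=\lambda^{-k}$ once $n\ge|f^k|$. So $v(\ell_n)\to0$, and Corollary 2(2) applies.

For k ≥ 0, let $n_k$ be the least n with $v(\ell_n)\le\lambda^{-k}$. By (11) and (10), $v(\ell_{n_k})\gg\lambda^{-k}$ and $u(\ell_{n_k})\ll\lambda^k$. Now (8) gives
$$\ell_{n_k}\cdot f^kh\le C_1,\tag{12}$$
where C₁ depends only on d₀.

*Step 2: the uniform estimate.* By (12) and Corollary 2(3), $|f^j|=n_{k+j}-n_k+O(1)$ for all j, k ≥ 0. Hence $|f^{k+j}|\ge|f^k|+|f^j|-C(d_0)$ for a suitable constant. Iterating gives $k\tau(f)\ge|f^k|-C(d_0)$. The inequality $|f^k|\ge k\tau(f)$ is subadditivity. We also get $\tau(f)=\lim n_k/k$.

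*Step 3: periodicity.* If the forward $\bar f$-orbit of a point p is defined forever, then $m_p(f^{-k}h)=0$ for all k ≥ 0. If its backward orbit is defined forever, then $m_p(f^kh)=0$ for all k ≥ 0, so $m_p(\xi)=0$. The remaining points lie on finite orbit segments from Base(f⁻¹) to Base(f). They form a finite set Z.

Put $L_k=f^{-k}\ell_{n_k}$. By (12), this plane has degree at most C₁, so it has at most 3C₁ base points. It lies on a greedy path for ξ starting at $f^{-k}h$.

Let p ∉ Z be a base point of $L_k$ with $m_p(\xi)>0$. Then $m_p(f^{-k}h)=0$. For any q with $m_q(\xi)>m_p(\xi)$, Lemma 4 applies to the root $e_p-e_q$ and gives $m_q(L_k)\ge m_p(L_k)>0$. So there are at most 3C₁ such points q. As the multiplicities of ξ are summable, this confines p to a finite set independent of k.

Consequently the planes $L_k$ fall into finitely many orbits under the permutations of $\{p:m_p(\xi)=0\}$. These permutations fix ξ. Hence there are k < k′ such that ξ has the same type seen from $L_k$ and from $L_{k'}$. This means
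$$\lambda^kT^{n_k}[\xi]=\lambda^{k'}T^{n_{k'}}[\xi].$$
Since T is homogeneous, periodicity follows with Q = k′ − k and $P=n_{k'}-n_k>0$. Then $n_{j+Q}=n_j+P$ for large j, so τ(f) = P/Q. ∎

## 6. Halphen twists and the bound 1/3

Let |S| = 9, and write $W_9$ and $V_9$ for $W_S$ and $V_S$. Put $\delta=3h-e_1-\dots-e_9$. A Halphen twist is conjugate to an automorphism of a blow-up of nine points [Gi]. That automorphism acts on $V_9$ by an element of $W_9$ [Na], which has infinite order.

The integral classes of $V_9$ orthogonal to δ, taken modulo δ, form the lattice $E_8$. Its 240 roots are the $e_i-e_j$ and the $\pm(h-e_i-e_j-e_k)$. The group $W_9$ acts on the Euclidean space $\mathbb A=\{x\in V_9:x\cdot\delta=1\}/\mathbb R\delta$ as the affine Weyl group $E_8\rtimes W(E_8)$. Translation by θ ∈ E₈ is
$$t_\theta x=x+(x\cdot\delta)\theta-\left(x\cdot\theta+\tfrac12\theta^2\,(x\cdot\delta)\right)\delta .$$
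Let $\|\cdot\|_R$ be the norm whose unit ball is the convex hull of the 240 roots.

**Lemma 6.** *We have $\tau(t_\theta)=2\|\theta\|_R$. There is an integer M with $\tau(W_9)\subset\frac1M\mathbb Z$. Every Coxeter element of $W_9$ has τ ≥ 1/3.*

*Proof.* By Corollary 2(4), we may use paths in $V_9$. A pencil F defines the point F/2 of 𝔸. Consecutive pencils on a geodesic differ by a root, so this point moves by half a root. Hence $\tau(t_\theta)\ge2\|\theta\|_R$.

For $\theta=e_1-e_9$, the plane $t_\theta h$ has type (10; 6, 3⁷). The map T sends this to (4; 3, 1⁶) and then to (1). All roots are conjugate, so $\tau(t_\theta)\le2$ for every root θ. Now τ is homogeneous and subadditive on the abelian group of translations. Any θ is a non-negative rational combination of roots with coefficient sum $\|\theta\|_R$. This gives the opposite inequality.

The norm is a maximum of finitely many rational linear forms, and translations have finite index in $W_9$. This gives M.

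All Coxeter elements are conjugate, because the diagram is a tree. Let $w_*$ be $s_0$ followed by the shift $(m_1,\dots,m_9)\mapsto(m_2,\dots,m_9,m_1)$. Let y be the class of degree 0 with multiplicities
$$(1,-1,-3,-2,-1,0,1,2,3).$$
Direct computation gives y·δ = 0 and $w_*y=y+\delta$. The list of roots gives |θ·y| ≤ 6 for every root θ. For a pencil $F\in V_9$ we have $w_*^nF\cdot y=F\cdot y-2n$. Therefore $\tau(w_*)\ge2/6$. ∎

Theorem B and Lemma 6 prove **Theorem C(1)**.

For r ≥ 10, the group $W_S$ acts as a discrete reflection group on the hyperbolic space $\mathbb H^r\subset V_S$, with chamber $\{x\cdot\alpha_i\ge0\}$. The next proof compares an element with a Coxeter element, as McMullen does for spectral radii [Mc]. It uses the standard reduction to a straight element (compare [Ma]).

**Lemma 7.** *Suppose that $w\in W_9$ has infinite order, or that $w\in W_S$ is loxodromic on $\mathbb H^r$. Then τ(w) ≥ 1/3.*

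*Proof.* The element w translates along a geodesic line X, in 𝔸 or in $\mathbb H^r$ respectively. Choose x ∈ X such that every wall through x contains X. After conjugation, x lies in the fundamental chamber C.

The reflections in the walls containing X generate a finite group G normalised by w. Choose g ∈ G such that w′ = gw preserves the chamber of G containing C. Then w′ agrees with w on X. Also $w'^n\in Gw^n$, so τ(w′) = τ(w).

No wall containing X separates C from $w'^nC$. So the separating walls are exactly those crossing the segment $[x,w^nx]$. It follows that the Coxeter length of $w'^n$ is n times that of w′. In other words, every power of a reduced word for w′ is reduced.

Deleting any one of $s_0,\dots,s_8$ from the diagram leaves a finite Coxeter group. Since w′ has infinite order, its reduced word contains all nine letters. It thus has a subword representing a Coxeter element $w_*$ of $W_9$. Hence $w_*^n\le w'^n$ in the Bruhat order.

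By the deletion and subword properties, each set $(AD)^mA$ is closed under going down in the Bruhat order. Corollary 2(4) gives $|w_*^n|\le|w'^n|$, and Lemma 6 concludes. ∎

**Proof of Theorem C(2).** Lemma 7 covers Halphen twists. Let f be loxodromic, and take any n so large that
$$\deg f^n-1>n^2(\deg f-1).\tag{13}$$
Write $f=w_0\sigma$, with $w_0$ in a finite-rank Weyl group and σ a permutation. Choose a finitely supported permutation σ′ that agrees with σ on the base points of $h,fh,\dots,f^nh$. Then $w=w_0\sigma'$ lies in some $W_S$ with r ≥ 10, and $w^jh=f^jh$ for 0 ≤ j ≤ n.

If w were not loxodromic, it would fix some $z\in\mathcal C$. The classes $w^jh-w^{j+1}h$ would lie in $z^\perp$, where $\sqrt{-x^2}$ is a seminorm. Since $-(h-w^jh)^2=2(\deg f^j-1)$ for j ≤ n, the triangle inequality would contradict (13).

So Lemma 7 gives $|f^n|=|w^n|\ge n\tau(w)\ge n/3$. Hence τ(f) ≥ 1/3. The value 1/3 is attained by [BF]. ∎

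## 7. The values k/(k+1)

We prove **Theorem C(3)** using quadratic maps that preserve a triangle, a family of the kind studied by Diller [Di].

Fix k ≥ 1. Choose roots of unity $\eta_1,\eta_2$ in **k** of distinct prime orders greater than k + 1. Put
$$\mu_1=\eta_1\eta_2,\qquad\mu_2=\eta_1^k,\qquad\mu_3=\eta_2^k,\qquad\gamma=\mu_1\mu_2\mu_3=\mu_1^{k+1}\ne1,$$
$$f=\big[\,x\,l_1:\mu_3^{-1}y\,l_2:\mu_2z\,l_3\,\big],$$
where $l_1=x+\gamma y+z$, $l_2=x+\gamma y+\gamma z$ and $l_3=x+y+z$. This is a quadratic Cremona map. Its base points are the non-collinear points $p_1=[0:1:-1]$, $p_2=[-1:0:1]$ and $p_3=[-\gamma:1:0]$.

On the lines x = 0, y = 0, z = 0, use the coordinates $t_1=y/z$, $t_2=z/x$, $t_3=x/y$. The map f preserves the i-th line and multiplies $t_i$ by $\mu_i$. The contracted line $l_i=0$ meets it at $t_i=t_i(p_i)/\gamma$. So the image $q_i$ of that contracted line has coordinate $\mu_it_i(p_i)/\gamma$.

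Thus the orbit of $q_i$ reaches a base point at the first time j ≥ 0 with $\mu_i^{j+1}=\gamma$. For i = 1 this is j = k. For i = 2, 3 it never happens.

It follows that the classes
$$a_j=f^je_{q_1}\ (0\le j\le k),\qquad b_j=f^je_{q_2},\quad c_j=f^je_{q_3}\ (j\ge0)$$
are basis vectors $e_p$, possibly of infinitely near points. They are distinct, because $\bar f$ is injective and its image omits the $q_i$. Moreover
$$fh=2h-a_0-b_0-c_0,\qquad fa_k=h-b_0-c_0 .$$

Let λ ∈ (1,2) solve $\lambda=2-\lambda^{-k-1}$. These formulas show that
$$\xi=h-\sum_{j=0}^k\lambda^{-j-1}a_j-(\lambda-1)\sum_{j\ge0}\lambda^{-j-1}(b_j+c_j)$$
satisfies fξ = λξ. So f is loxodromic and ξ is its eigenclass.

Put $F_j=h-a_j$ for 0 ≤ j ≤ k, and $L_j=2h-a_0-b_0-a_j$ for 1 ≤ j ≤ k. The plane $L_j$ is adjacent to $F_j$ and to $fF_{j-1}=L_j-c_0$. Set $t=\lambda^{-j-1}$ and $\beta=1-\lambda^{-1}$.

Seen from $L_j$, the class ξ has multiplicities 0, β − t and λ⁻¹ − t at the three new exceptional classes, and β at $c_0$. Any other positive multiplicity belongs to a class $e\ne a_j$ among the $a_i,b_i,c_i$ with i ≥ 1. It is at most λ⁻¹ − t, because $fh-a_j-e$ is exceptional and $fh\cdot\xi=\lambda^{-1}$. Finally,
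$$0<\lambda^{-1}-\beta=\lambda^{-k-2}<t .$$
So the largest multiplicity is β, at $c_0$, and the next is λ⁻¹ − t. Their sum is $1-t=F_j\cdot\xi$.

By (3), $L_j$ is a minimising neighbour of $F_j$. Also $fF_{j-1}$ is the minimising neighbour of $L_j$. Since $fF_k=F_0$, the path
$$F_k,\ L_k,\ fF_{k-1},\ fL_{k-1},\ \dots,\ f^{k-1}L_1,\ f^kF_0=f^{k+1}F_k$$
and its translates by powers of $f^{k+1}$ form a greedy path from $L_k$ on. The products with ξ tend to 0, so this path is geodesic by Corollary 2(2). Hence $\tau(f^{k+1})=k$, that is, τ(f) = k/(k+1).

For each m ≥ 1, the values $\tau(f^m)=mk/(k+1)$ accumulate at m. ∎

## 8. Well-ordering

**Proposition 8.** *For every t > 0 there is a constant $\lambda_t$ such that τ(f) ≤ t and λ(f) > $\lambda_t$ imply τ(f) ∈ ℤ.*

*Proof.* Assume λ = λ(f) ≥ 4, and use u and v from §5. Let η be the infimum of u(F)v(F) over all pencils. It is positive by (9).

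Put $\rho=\sqrt{u/v}$, so that ρ(fF) = λρ(F). If two pencils satisfy F·F′ = 1, then (8) gives
$$\eta\left(\frac{\rho(F')}{\rho(F)}+\frac{\rho(F)}{\rho(F')}-2\right)\le1 .$$
So ρ grows by a factor of at most 2 + 1/η between consecutive pencils of a path. Hence $\lambda\le(2+1/\eta)^t$. By taking $\lambda_t$ large, we can thus find a pencil F with θ = u(F)v(F) as small as we like in terms of t.

Put $F_i=f^iF$ for i ∈ ℤ. By (8),
$$\tfrac12\theta\lambda^{|i-j|}\le F_i\cdot F_j\le2\theta\lambda^{|i-j|}\qquad(i\ne j).\tag{14}$$
Since $F_0\cdot F_1\ge1$, this gives $F_i\cdot F_j\ge4^{|i-j|-2}$.

The form is negative semidefinite on $F_k^\perp$. So the formula
$$d_k(x,y)^2=-\left(\frac x{x\cdot F_k}-\frac y{y\cdot F_k}\right)^2$$
defines a pseudometric on the vertices of Γ other than $F_k$. For i < k < j, (14) gives
$$d_k(F_i,F_j)^2=\frac{2F_i\cdot F_j}{(F_i\cdot F_k)(F_j\cdot F_k)}\ge\frac1{4\theta}.\tag{15}$$

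For an edge {ℓ, G} with $G\ne F_k$, we have $d_k(\ell,G)^2\le2/(\ell\cdot F_k)$. Choose m minimising $\ell\cdot F_m$. By (2),
$$2(\ell\cdot F_k)^2\ge F_k\cdot F_m\ge4^{|k-m|-2}\qquad(k\ne m).$$
So the sum of $d_k(\ell,G)$, over all k with $F_k\ne G$, is at most an absolute constant K′.

Consider a path of length N from $F_i$ to $F_j$, with j − i ≥ 2, that avoids all $F_k$ with i < k < j. It has 2N edges. Summing the triangle inequalities for these $d_k$ and using (15), we get
$$2NK'\ge\frac{j-i-1}{2\sqrt\theta}.$$
Hence N ≥ (j − i)R, where $R=1/(8K'\sqrt\theta)$.

Now cut a geodesic from $F_0$ to $F_n$ at all its visits to the set $\{F_k\}$. A piece from $F_i$ to $F_j$ has length at least $|i-j|\min(R,\operatorname{dist}(F_0,F_1))$. Therefore
$$\min\big(R,\operatorname{dist}(F_0,F_1)\big)\le\tau(f)\le\operatorname{dist}(F_0,F_1).$$
Take θ so small that R > t. Then $\tau(f)=\operatorname{dist}(F_0,F_1)$, which is an integer. ∎

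**Proof of Theorem C(4).** We follow the Noetherian argument that Blanc and Cantat use for dynamical degrees. We need three published results.

* A loxodromic f is conjugate to a map of degree at most $\cosh(18+345\log\lambda(f))$ [BC, Theorem C].
* The maps of degree at most d₀ are parametrised by the variety $H_{d_0}$ of triples of forms of degree d₀, up to scalars, that define a birational map. The map $H_{d_0}\to\operatorname{Bir}(\mathbb P^2)$ is Zariski continuous [BF13, §2].
* For every m, the set {lgth ≤ m} is Zariski closed in Bir(ℙ²) [BF, Theorem 3].

Let $t_i=\tau(f_i)$ be a bounded, strictly monotone sequence. Only finitely many terms lie in $\frac1M\mathbb Z$. By Lemma 6 and Proposition 8, we may assume that all $f_i$ are loxodromic with $\lambda(f_i)$ bounded. After conjugation they have degree at most some d₀, and we lift them to $H_{d_0}$.

Formal iteration is a morphism $H_{d_0}\to H_{d_0^n}$. So for every real t, the set
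$$Y_t=\{g\in H_{d_0}:\operatorname{lgth}(g^n)\le nt+C(d_0)\text{ for all }n\ge1\}$$
is closed. Its elements have τ ≤ t, and $f_i\in Y_{t_i}$ by Theorem B.

If the $t_i$ decreased, the $Y_{t_i}$ would form a strictly decreasing chain of closed subsets of a Noetherian space. This is impossible, so $\mathcal S$ is well ordered.

Any accumulation point t of $\mathcal S$ is therefore the limit of an increasing sequence $t_i$. Let Y be an irreducible component of $Y_t$ containing infinitely many $f_i$. Fix n. The integer $\operatorname{lgth}(f_i^n)$ is at least $nt_i$, so it is at least nt for large i. Hence $\{g\in Y:\operatorname{lgth}(g^n)<nt\}$ is a proper closed subset of Y.

If **k** is uncountable, some g ∈ Y avoids all these countably many subsets. Then τ(g) = t, so $\mathcal S$ is closed. ∎
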